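\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.72,centering]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\eps{\varepsilon}
\def\se{\sqrt\varepsilon}
\def\op{{\rm op}}
\def\inn{{\rm in}}
\def\out{{\rm out}}
\def\U{{\mathcal U}}
\def\T{{\mathcal T}}
\def\LL{{\mathcal L}}
\def\M{{\mathcal M}}
\def\EE{{\mathcal E}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[The optimal rate of surface hopping]{The optimal rate of surface hopping through conical and avoided crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

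\begin{abstract}
We determine the accuracy of single switch surface hopping for one passage through an eigenvalue crossing. Fermanian Kammerer and Lasser bounded its error by $\eps^{1/8}$ for conical crossings and by $\eps^{1/32}$ for avoided ones. We prove the bound $O(\se)$, at each time, in any codimension and uniformly in the size of a small gap, and we show that it is attained. It holds for $L^2$ data polarized in one mode when the energy surfaces are smoothed at scale $\se$, and for the exact surfaces when the initial Wigner function is bounded in $L^1$. The proof replaces superadiabatic projectors by exact projectors of the Landau--Zener model, which remain regular inside the transition layer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study semiclassical systems in $L^2(\R^d,\C^N)$ of the form
\begin{equation}\label{system}
i\eps\partial_t\psi=H\psi,\qquad \psi(0)=\psi_0,\qquad H=\op(h_0)+A(w(x)).
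\end{equation}
Here $\op$ is the semiclassical Weyl quantization, $h_0(x,\xi)$ is a real scalar symbol, and $w$ maps $\R^d$ to $\R^n$. The map $A$ is linear from $\R^n$ to the Hermitian matrices and satisfies $A(u)^2=|u|^2$. The eigenvalues and eigenprojectors of the symbol are
\[
h_\pm=h_0\pm|w|,\qquad \Pi_\pm=\tfrac12\big(1\pm A(w/|w|)\big).
\]
For $h_0=|\xi|^2/2+v(x)$ and $n=2,3,5$, this class contains the conical crossings of Hagedorn's classification \cite{Hag}. After a Fourier transform, it contains the Dirac equation of graphene in an electric potential \cite{FM}. To include avoided crossings, we let the symbol depend on $\eps$.

\begin{assumption}\label{ass:symbol}
The derivatives of $h_0$ and $w$ of each order $\ge2$ are bounded uniformly in $\eps$. As $\eps\to0$, the pair $(h_0,w)$ converges in $C^\infty_{\rm loc}$ to a pair $(h_0^\circ,w^\circ)$.
\end{assumption}

We require no rate of convergence and no condition on the rank of $dw^\circ$. For instance, $w=(x_1,\delta_\eps)$ is allowed for any $\delta_\eps\to0$. A superscript $\circ$ always refers to the limit system. We set
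\[
\Upsilon=\{z=(x,\xi):\ w^\circ(x)=0\},\qquad E=\{h_0,w\}=dw(x)\,\partial_\xi h_0 .
\]

Surface hopping, which goes back to Tully and Preston \cite{TP}, replaces \eqref{system} by classical particles that jump at random between the two modes. In the single switch algorithm, a jump is attempted only where the gap is minimal along the trajectory. Lasser and Teufel \cite{LT} proved convergence of such a scheme for a model crossing, using the Landau--Zener formula for two-scale Wigner measures of \cite{FG02}. Fermanian Kammerer and Lasser then used microlocal normal forms, of the kind constructed in \cite{FG02,CdV}, to obtain the error $O(\eps^{1/8})$ for generic conical crossings \cite{FL08}. For avoided crossings they obtained $O(\eps^{1/32})$, after integration against a test function of time \cite{FL17}. To our knowledge these are the best rates available, although the numerical experiments in this literature point to $\se$.

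We prove that the rate is exactly $\se$. Our starting point is the analysis of wave packets by Fermanian Kammerer, Gamble and Hari \cite{FGH}, extended by Curely \cite{Cu} to packets passing close to the crossing. The method of \cite{FGH} tracks the blow-up of superadiabatic projectors near $\Upsilon$ and hands over to a Landau--Zener model in a thin layer. We apply this idea to observables instead of wave functions, and we reduce the layer to its natural width $\se$.

\subsection{The hopping process}

\subsubsection{Trajectories}
A trajectory of mode $\nu=\pm$ is a Lipschitz curve which satisfies $\dot x=\partial_\xi h_0$, and $\dot\xi=-\partial_xh_\nu$ whenever $w\ne0$. Along it, $\dot w=E$. A point where $w=0$ and $E\ne0$ lies on exactly one trajectory of each mode (see \cite{FG03} and Lemma~\ref{lem:traj}). We fix $T>0$ and an open set $\mathcal O\subset\R^{2d}\setminus\Upsilon$.

\begin{assumption}[Single passage]\label{ass:passage}
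For $z\in\mathcal O$, the plus trajectory of the limit system issued from $z$ either avoids $\Upsilon$ during $[0,T]$, or first meets it at a time $t^\flat$ and a point $z^\flat$ with $E^\circ(z^\flat)\ne0$. In the second case, both trajectories leaving $z^\flat$ avoid $\Upsilon$ during $(t^\flat,T]$.
\end{assumption}

\subsubsection{Jumps}
Write $|w\wedge E|^2=|w|^2|E|^2-(w\cdot E)^2$ and
\begin{equation}\label{def:T}
\T=\exp\Big(-\frac{\pi}{\eps}\,\frac{|w\wedge E|^2}{|E|^3}\Big).
\end{equation}
Fix a smooth map $J:\R^{2d}\to\R^d$. A particle starts from $z\in\mathcal O$ on the plus mode. At the first point $z^*$ where $w\cdot E=0$ and $2|w|\le\eps^{3/8}$, if there is one, it switches to the minus mode with probability $\T(z^*)$. When it switches, its momentum is shifted by $|w|J$, evaluated at $z^*$. It then follows the trajectory of its current mode. The choice made in \cite{FL17} is $J=2\xi/|\xi|^2$ near the jump points.

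An observable is a symbol $a=a_+\Pi_++a_-\Pi_-$ with scalar $a_\pm\in C_c^\infty(\R^{2d}\setminus\Upsilon)$. If $(z(t),\nu(t))$ is the state of the particle, we set
\[
\M_ta(z)=\mathbb E\big[a_{\nu(t)}(z(t))\big].
\]

\subsubsection{Smoothed surfaces}
The function $\M_ta$ inherits the singularities of the flows. Choose a positive $\ell\in C^\infty(\R^n)$ with $\ell(u)=|u|$ for $|u|\ge1$, and put $\lambda=\se\,\ell(w/\se)$. We define $\widetilde\M_ta$ like $\M_ta$, but with the Hamiltonians $h_0\pm\lambda$ and the shift $\lambda J$. The rules change only where $|w|<\se$.

\subsection{Main results}

We say that a family $f=f^\eps$, bounded in $L^2$, is \emph{carried by} a compact set $K$ if $\op(1-\theta)f=O(\se)$ for every $\theta\in C_c^\infty$ equal to $1$ near $K$. It is carried by $K$ \emph{in mode $\nu$} if, in addition, $K\cap\Upsilon=\emptyset$ and $\op(\theta\Pi_{-\nu})f=O(\se)$ for $\theta\in C_c^\infty(\R^{2d}\setminus\Upsilon)$.

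\begin{assumption}\label{ass:data}
The data $\psi_0$ are carried in the plus mode by a compact set $K\subset\mathcal O$.
\end{assumption}

An example is $\psi_0=\op(\theta\Pi_+)f$ with $\theta\in C_c^\infty(\mathcal O)$ and any bounded family $f$. We fix $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near $K$. The scalar Wigner function $W$ of $\psi_0$ is defined by $\int bW\,dz=\la\op(b)\psi_0,\psi_0\ra$ for scalar $b$.

\begin{theorem}[Smoothed surfaces]\label{theo:main}
Under Assumptions~\ref{ass:symbol}, \ref{ass:passage} and \ref{ass:data}, for each observable $a$ there is $C>0$ such that, for small $\eps$ and all $t\in[0,T]$,
\begin{equation}\label{eq:main}
\Big|\la\op(a)\psi(t),\psi(t)\ra-\int\chi\,(\widetilde\M_ta)\,W\,dz\Big|\le C\se .
\end{equation}
\end{theorem}

\begin{corollary}[Exact surfaces]\label{cor:main}
Under the same assumptions,
\begin{equation}\label{eq:main2}
\Big|\la\op(a)\psi(t),\psi(t)\ra-\int\chi\,(\M_ta)\,W\,dz\Big|\le C\se\,\big(1+\|\chi W\|_{L^1}\big).
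\end{equation}
\end{corollary}

The norm $\|\chi W\|_{L^1}$ is the total weight that the algorithm has to sample. It is bounded for wave packets with any Schwartz profile. We do not claim that it can be removed from \eqref{eq:main2}.

\begin{theorem}[Optimality]\label{theo:sharp}
In each of the following cases there are a time $t$, an observable $a$ and admissible data with $\|W\|_{L^1}=O(1)$ for which the left-hand sides of \eqref{eq:main} and \eqref{eq:main2} are at least $c\se$ for small $\eps$, with $c>0$.
\begin{enumerate}
\item $J=0$, the pair $(h_0,w)$ is independent of $\eps$, and a trajectory issued from $\mathcal O$ meets $\Upsilon$ at a time $t^\flat<T$, at a point where ${\rm Rank}\,dw\ge2$.
\item $J$ is arbitrary, $d=n=N=2$, $h_0=\xi_1$, $w(x)=x$, $T=2$, and $\mathcal O$ is a small neighborhood of $((-1,0),0)$. This is graphene in a uniform field.
\end{enumerate}
\end{theorem}

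\begin{remark}
The restrictions to one incoming mode and one passage are also made in \cite{FL08,FL17}. Without them, interference between the modes can invalidate the approximation \cite{FL17}. Our observables are independent of $\eps$, whereas \cite{FL17} lets their supports approach the crossing slowly. Data in the minus mode are covered by the same proof, with the signs exchanged.
\end{remark}

\subsection{Strategy, plan and notation}

The superadiabatic corrector of order $j$ has size $\eps^j|w|^{-2j}$ \cite[Appendix C]{FGH}. A truncated expansion must therefore be abandoned at a distance much larger than $\se$, which costs a power of $\eps$. We avoid this loss in three steps.
\begin{enumerate}
\item We use exact ingoing and outgoing projectors of the Landau--Zener model with parameters $(w(x),E(z))$. They sum the most singular terms of the expansion.
\item With them we solve the Heisenberg equation on each side of the crossing, up to an error $\se+\eps/(|w|^2+\eps)$. As in \cite{FGH}, the worst terms carry a factor $w\wedge E$, which is small on the relevant trajectories. A positive commutator estimate in the manner of Kato \cite{Ka} shows that the error integrates in time to $O(\se)$.
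\item We glue the two solutions in a layer of width $\se$. The hopping rule cancels the block of the mismatch on the occupied ingoing mode. A second commutator estimate shows that the other ingoing mode is almost empty.
\end{enumerate}
Section~\ref{sec:classical} constructs the amplitudes and projectors. Section~\ref{sec:adiab} locates the solution in phase space, Section~\ref{sec:gap} treats the transition, and Section~\ref{sec:proofs} concludes.

We write $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$, $[X,Y]_+=XY+YX$ and
\[
\rho=(|w|^2+\eps)^{1/2},\qquad D_\nu=\partial_t+\{h_0+\nu\lambda,\cdot\}.
\]
The flow of $h_0+\nu\lambda$ is $\Phi^t_\nu$. Locally, $|\partial^\alpha\lambda|\le C_\alpha\rho^{1-|\alpha|}$. For a weight $\mu$, the notation $q\in S(\mu)$ means that $|\partial^\alpha_{t,x,\xi}q|\le C_\alpha\,\mu\,\eps^{-|\alpha|/2}$ for all $\alpha$. The calculus of these classes is recalled in Appendix~\ref{app}. Throughout, $\eps$ is small and constants are independent of it.

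\section{Classical quantities and Landau--Zener projectors}\label{sec:classical}

\subsection{Trajectories close to a crossing point}\label{sec:geom}

Fix $z^\flat\in\Upsilon$ with $E^\flat:=E^\circ(z^\flat)\neq0$, and set $s(x)=E^\flat\cdot w(x)$ and $c_0=|E^\flat|^2/2$. Given a small $\delta>0$, we choose a ball $\U$ centered at $z^\flat$ on which $|E-E^\flat|\le\delta$ and on which all trajectories, smoothed or not, satisfy
\begin{equation}\label{eq:mono}
\dot s\ge c_0,\qquad \frac d{dt}(w\cdot E)=|E|^2+O(|w|)\ge c_0 .
\end{equation}
In particular $|w\cdot E-s|\le\delta|w|$. Let $C_0>\sup_\U(|\nabla h_0|+|dw|+|\nabla\lambda|)$. The constants $c_0$ and $C_0$ can be taken independent of $\delta$, and we fix $\delta$ small in terms of them. We only use points close to $z^\flat$ and short times, so that the trajectories stay in $\U$ and cross $\{w\cdot E=0\}$ there.

\begin{lemma}\label{lem:traj}
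Each point of $\U$ lies on a unique trajectory of $h_\nu$, and the same holds for $h^\circ_\nu$. If $\eps\to0$ and the starting points converge, then the trajectories of $h_\nu$, $h_0+\nu\lambda$ and $h_\nu^\circ$ converge uniformly to the corresponding trajectory of $h_\nu^\circ$.
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $w$ vanishes at most once on a trajectory. Suppose two trajectories coincide at time $0$, at a point where $w=0$. Then $|w|\ge c|t|$ on both. Let $(\Delta x,\Delta\xi)$ be their difference, and let $M(t)$ be the supremum of $|\Delta\xi|$ between $0$ and $t$. We have $|\Delta x|\le C|t|M$ and $|\Delta\dot\xi|\le C(|\Delta\xi|+|\Delta x|/|t|)\le CM$, so $M=0$. Existence (by smoothing $|w|$) and convergence follow from Ascoli's theorem. Indeed, the forces are bounded, and along a uniformly convergent sequence of trajectories they converge at all times but one.
\end{proof}

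For a point $z$ and a mode $\nu$, let $t^*$ be the time at which $z^*=\Phi^{t^*}_\nu(z)$ satisfies $w\cdot E=0$, and put $m(z)=\rho(z^*)$. Then $|t^*|\le|w\cdot E|/c_0$. Since $\frac d{dt}\rho^2=2w\cdot E$ and $\frac d{dt}(w\wedge E)=O(|w|)$, we obtain from \eqref{eq:mono}
\begin{equation}\label{eq:rho}
\rho(\Phi^t_\nu z)\asymp m+|t-t^*|,\qquad \se\le m\le\rho,\qquad |w\wedge E|\le C(m+\rho^2).
\end{equation}
We introduce the following subsets of $\U$:
\[
\U^\inn=\{w\cdot E\le2\delta|w|+7\se\},\quad \U^\out=\{w\cdot E\ge-2\delta|w|-7\se\},\quad \mathcal N=\U^\inn\cap\U^\out .
\]
In $\U$, the first contains $\{s\le6\se\}$ and the second contains $\{s\ge0\}$. Moreover,
\begin{equation}\label{eq:recede}
\rho(\Phi_\nu^tz)\ge c\,(\rho(z)+|t|)\quad\text{if } z\in\U^\out,\ t\ge0,\ \text{ or if } z\in\U^\inn,\ t\le0 .
\end{equation}
This is clear from \eqref{eq:rho} when $tt^*\le0$. Otherwise $|t^*|\le C(\delta\rho(z)+\se)$ and $\rho(z)\le m+C|t^*|$. Hence $|t^*|\le Cm$, and \eqref{eq:rho} again gives the claim.

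\begin{lemma}\label{lem:flow}
Write $\Phi_\nu^t=(X,\Xi)$. Fix $z_0$ and set $\rho_0=\rho(z_0)$, $m=m(z_0)$. The following bounds hold at $z_0$ for each $k\ge1$.
\begin{enumerate}
\item Let $(z_0,t)$ be as in \eqref{eq:recede}, and let $\partial^k$ be a product of $k$ operators among $\rho_0\partial_{x_j}$, $\partial_{\xi_j}$. Then $|\partial^kX|\le C(\rho_0+|t|)$ and $|\partial^k\Xi|\le C$.
\item Let $t$ lie between $0$ and $t^*(z_0)$, and let $\partial^k$ be a product of $k$ operators among $m\partial_{x_j}$, $(m/\rho_0)\partial_{\xi_j}$. Then $|\partial^kX|\le Cm$ and $|\partial^k\Xi|\le C$. The same bounds hold for the maps $z\mapsto\Phi_\nu^{\vartheta t^*(z)}(z)$, $\vartheta\in[0,1]$, and $|\partial^kt^*|\le Cm$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $t\ge0$, and we argue by induction on $k$. Let $X_k,\Xi_k$ collect the derivatives of order $k$. With $\rho$ evaluated on the trajectory, Hamilton's equations give
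\[
|\dot X_k|\le C(|X_k|+|\Xi_k|+Q),\qquad |\dot\Xi_k|\le C(|X_k|/\rho+|\Xi_k|+Q+Q').
\]
Here $Q$ is a sum of products of at least two factors $|X_j|,|\Xi_j|$, and $Q'$ is a sum of products of at least two factors $|X_j|/\rho$, with $1\le j<k$ in both cases.

(1) By induction and \eqref{eq:recede}, $Q$ and $Q'$ are bounded. Let $M(t)=1+\sup_{[0,t]}|\Xi_k|$. The first inequality gives $|X_k|\le C(\rho_0+t)M$. The second then gives $|\dot\Xi_k|\le CM$, and Gr\"onwall's lemma applies.

(2) Put $r(t)=m+t^*-t\asymp\rho$ and $\beta(t)=m(\rho_0r(t))^{-1/2}$. The function $\beta$ is increasing and bounded, and
\[
\frac m{\rho_0}+\int_0^t\frac m{r}\le C\beta(t),\qquad \int_0^{t^*}\beta\le Cm .
\]
We prove that $|X_k|\le Cm$ and $|\Xi_k|\le C\beta$. By induction, $Q\le C\beta$ and $Q'\le Cm/r$. Let $M(t)=1+\sup_{[0,t]}|X_k|/m$. The second inequality gives $|\Xi_k|\le CM\beta$. The first then gives $M(t)\le C+C\int_0^tM\beta/m$, so $M$ is bounded.

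By Hamilton's equations, the bounds in the statement persist if $m\partial_t$ is added to the list of operators. Hence $m^{-1}(w\cdot E)(\Phi^t_\nu z)$ has bounded derivatives at $(t^*,z_0)$ with respect to this enlarged list. Its derivative with respect to $m\partial_t$ is at least $c_0$. Implicit differentiation yields $|\partial^kt^*|\le Cm$, and the chain rule gives the remaining assertion.
\end{proof}

\subsection{The amplitudes}\label{sec:amp}

Let $\tau>0$ be small. Let $a_\pm$ be supported in $B(z^\flat,2C_0\tau)$, with all derivatives bounded uniformly in $\eps$. From now on $t^*$, $z^*$ and $m$ refer to the plus mode. For a function $F(t,z)$, set $F^\sharp(t,z)=F(t+t^*,z^*)$, so that $D_+F^\sharp=0$. We define
\[
b_\nu(t,z)=a_\nu(\Phi_\nu^{\tau-t}z),\qquad B=(1-\T)b_++\T b_-,\qquad b^\inn=B^\sharp .
\]
For $|t|\le\tau$, these functions are supported in $B(z^\flat,C\tau)$. For $b^\inn$, this is because \eqref{eq:mono} forces $|\tau-t-t^*|\le C\tau$ on its support. We call $F$ \emph{tame} on a set if $|\partial_{t,x}^\alpha\partial_\xi^\beta F|\le C_{\alpha\beta}\,\rho^{-|\alpha|}$ there, for all $\alpha,\beta$.

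\begin{lemma}\label{lem:amp}\
\begin{enumerate}
\item The functions $b_\nu$ are tame on $\U^\out$ for $t\le\tau$. The functions $b_\nu$, $B$, $(\rho/\se)\T$ and $(\rho/\se)D_+B$ are tame on $\mathcal N$.
\item If $F$ is tame on $\mathcal N$, then
\begin{equation}\label{eq:bin}
|\partial_{t,x}^\alpha\partial_\xi^\beta F^\sharp|\le C_{\alpha\beta}\,m^{-|\alpha|}(\rho/m)^{|\beta|}.
\end{equation}
In particular $F^\sharp\in S(1)$.
\item In the layer $\{0\le s\le\se\}$ we have $b^\inn-B\in S(\se)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertions on $b_\nu$ follow from Lemma~\ref{lem:flow}(1), with $D_\nu b_\nu=0$ for the time derivatives. On $\mathcal N$, the function $-\ln\T$ is at least $c\rho^2/\eps-C$, and it is the product of $\rho^2/\eps$ and a tame function. So $(\rho/\se)\T$ is tame. The same is true of $(\rho/\se)\partial_E\T$, where $\T$ is viewed as a function of $(w,E)$. Since $E\cdot\partial_w\T=0$,
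\[
D_+B=\big(\partial_E\T\cdot\{h_0+\lambda,E\}\big)(b_--b_+)-2\T\,\nabla\lambda\cdot\nabla_\xi b_- ,
\]
which gives the last assertion.

(2) This is Lemma~\ref{lem:flow}(2) and the chain rule.

(3) Let $z$ be in the layer, and let $\rho_0=\rho(z)$. On the arc from $z$ to $z^*$ we have $|w\cdot E|\le\se+\delta\rho_0$ and $\rho\ge\rho_0-C(\se+\delta\rho_0)$. As $\delta$ is small, this arc lies in $\mathcal N$, and $\rho\asymp m$ on it. Now
\[
(b^\inn-B)(t,z)=t^*\int_0^1(D_+B)\big(t+\vartheta t^*,\Phi_+^{\vartheta t^*}z\big)\,d\vartheta .
\]
By (1) and Lemma~\ref{lem:flow}(2), this function and all its derivatives with respect to $m\partial_{t,x}$ and $\partial_\xi$ are $O(m\cdot\se/m)$.
\end{proof}

\subsection{The projectors}

\begin{proposition}\label{prop:proj}
There are complementary orthogonal projectors $P^\inn_\pm$ on $\U^\inn$, and $P^\out_\pm$ on $\U^\out$, which are smooth functions of $(w/\se,E)$ and have the following properties. Each $P=P_\nu^{\inn}$ or $P_\nu^\out$ satisfies
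\begin{equation}\label{eq:LZP}
E\cdot\partial_wP+\frac i\eps[A(w),P]=0 .
\end{equation}
It belongs to $S(1)$, its $E$-derivatives of order $\geq1$ belong to $S(\eps/\rho^2)$, and
\begin{equation}\label{eq:Pexp}
P-\Pi_\nu-\frac{i\nu\eps}{8|w|^3}[A(w),A(E)]\in S(\eps^2/\rho^4)\quad\text{on }\{|w|\ge\se\}.
\end{equation}
Finally, on $\mathcal N$,
\begin{equation}\label{eq:LZ}
P_+^\inn P_-^\out P_+^\inn=\T P_+^\inn .
\end{equation}
\end{proposition}

The commutator in \eqref{eq:Pexp} depends linearly on $w\wedge E$. It corresponds to the first superadiabatic corrector of \cite{FGH}.

\begin{proof}
Put $u=w/\se$. Let $U(t)$ solve $iU'=A(u+tE)U$ with $U(0)=1$, and define
\[
P_\nu^{\inn}=\lim_{t\to-\infty}U(t)^*\Pi_\nu(u+tE)U(t),\qquad P_\nu^{\out}=\lim_{t\to+\infty}U(t)^*\Pi_\nu(u+tE)U(t).
\]
We treat the first limit, the second being symmetric. Nenciu's construction \cite{Ne} gives matrices $P_j(u,E)$ with $P_0=\Pi_\nu$ and $E\cdot\partial_uP_j+i[A(u),P_{j+1}]=0$. They are defined by
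\[
P_{j+1}=\frac{i}{4|u|^2}\,[A(u),E\cdot\partial_uP_j]+(1-\Pi_\nu)\Sigma_j(1-\Pi_\nu)-\Pi_\nu\Sigma_j\Pi_\nu,\qquad \Sigma_j=\sum_{l=1}^jP_lP_{j+1-l}.
\]
Thus $P_j$ is smooth for $u\ne0$ and homogeneous of degree $-2j$ in $u$, and $P_1=i\nu[A(u),A(E)]/(8|u|^3)$.

Let $Q_k$ be smooth and equal to $P_0+\dots+P_k$ for $|u|\ge1$. Then $r_k=E\cdot\partial_uQ_k+i[A(u),Q_k]$ is $O(\la u\ra^{-2k-1})$, together with all its derivatives. Differentiating $U^*Q_k(u+tE)U$ in $t$ shows that the limit exists and that
\[
P_\nu^\inn=Q_k(u)-\int_{-\infty}^0U(t)^*\,r_k(u+tE)\,U(t)\,dt .
\]
On $\U^\inn$ we have $u\cdot E\le\frac12|u||E|+7$, hence $\la u+tE\ra\ge c(\la u\ra+|t|)$ for $t\le0$. By Duhamel's formula, the derivatives of $U(t)$ of order $l$ in $(u,E)$ are $O(\la t\ra^{2l})$. Those of the integral are therefore $O(\la u\ra^{2l-2k})$ when $k>l$. Taking $k=l+2$ proves the symbol estimates. The limits are complementary orthogonal projectors. They satisfy $P(u+tE)=U(t)P(u)U(t)^*$, which gives \eqref{eq:LZP}.

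Let $u^\perp$ be the component of $u$ orthogonal to $E$. If $u^\perp=0$, then $P_+^\inn=P_-^\out$ and $\T=1$. Otherwise $A(E/|E|)$ and $A(u^\perp/|u^\perp|)$ are anticommuting Hermitian involutions. So $\C^N$ is an orthogonal sum of planes on which, after a shift of time,
\[
A(u+tE)=\begin{pmatrix}|E|t&|u^\perp|\\|u^\perp|&-|E|t\end{pmatrix}.
\]
The Landau--Zener formula \cite{Ze} states that the transition probability between the modes of this system, from $t=-\infty$ to $t=+\infty$, is $\exp(-\pi|u^\perp|^2/|E|)$. This is \eqref{eq:LZ}.
\end{proof}

\section{Transport and localization away from the transition layer}\label{sec:adiab}

In this section, times may depend on $\eps$ provided that they converge, and the sets in the conclusions are taken at the limiting time. The first lemma is a version of the adiabatic theorem (see \cite{Te}). We include a proof because we need observables in $S(1)$.

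\begin{lemma}\label{lem:adiab}
Let $\psi(0)$ be carried by $K$ in mode $\nu$, and suppose that the limit trajectories of mode $\nu$ issued from $K$ avoid $\Upsilon$ up to time $t$. Then $\psi(t)$ is carried in mode $\nu$ by the set of their endpoints. If $\theta\in C_c^\infty$ equals $1$ near $K$ and is supported close to $K$, then for scalar $b\in S(1)$,
\[
\la\op(b)\psi(t),\psi(t)\ra=\la\op(\theta\,b\circ\Phi^t_\nu)\psi(0),\psi(0)\ra+O(\se).
\]
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_\nu$, $\dot\Pi=\{h_0,\Pi\}$ and
\[
\Omega=i[\dot\Pi,\Pi],\qquad p=\Pi+\frac{i\eps(1-\Pi)\dot\Pi}{h_{-\nu}-h_\nu},\qquad H_\nu=\op(h_\nu+\eps\Omega).
\]
We cut off these symbols outside a neighborhood of the trajectories. By Egorov's theorem, $f(t)=e^{-itH_\nu/\eps}\op(\theta)\psi(0)$ is microlocalized, up to $O(\eps^\infty)$, where the cut-offs equal $1$. There, symbolic calculus and the identity $\Pi\dot\Pi\Pi=0$ give
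\[
H\op(p)-\op(p)H_\nu=O(\eps^2),\qquad [H_\nu,\op(\Pi)]=O(\eps^2).
\]
Hence $\psi(t)=\op(p)f(t)+O(\se)=f(t)+O(\se)$, which proves the first assertion. For compactly supported scalar $q\in S(1)$, we have $\frac i\eps[H_\nu,\op(q)]=\op(\{h_\nu,q\})+O(\se)$. Applying this to the transport of $\theta\,b\circ\Phi_\nu^t$ by the flow proves the second assertion.
\end{proof}

Near the crossing we first use a rough localization, in the notation of Section~\ref{sec:geom}.

\begin{lemma}\label{lem:speed}
If $\psi(0)$ is carried by $\overline B(z^\flat,r)\cap\{s^\circ\ge\sigma\}$, then $\psi(t)$ is carried by $\overline B(z^\flat,r+C_0t)\cap\{s^\circ\ge\sigma+c_0t\}$. This holds uniformly for $t\geq0$ as long as the ball stays in a compact subset of $\U$.
\end{lemma}

\begin{proof}
Let $\Theta$ be smooth and nondecreasing, zero near $(-\infty,0]$ and equal to $1$ on $[\eta,\infty)$, with $\eta>0$ arbitrarily small. Put $f=|z-z^\flat|-r-C_0t$. The Heisenberg derivative of $\op(\Theta(f)^2)$ has principal symbol
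\[
2\Theta\Theta'(f)\big(\partial_tf+\{h_0,f\}-A(dw\,\nabla_\xi f)\big)\le0 .
\]
The sharp G\aa rding inequality gives $\frac d{dt}\la\op(\Theta(f)^2)\psi,\psi\ra\le C\eps$. Hence $\|\op(\Theta(f))\psi(t)\|^2\le C\eps$, which is the statement for the ball.

We repeat the argument with $f=\sigma+c_0t-s^\circ$ and the symbol $\theta^2\Theta(f)^2$, where $\theta\in C_c^\infty(\U)$ equals $1$ near the ball. Here $\partial_tf+\{h_0,f\}\le0$ and $\nabla_\xi f=0$. The terms containing $\nabla\theta$ have expectation $O(\eps)$ by the first step.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose the limit trajectory of $z\in\mathcal O$ meets $\Upsilon$ at time $t^\flat<\lim t\le T$. Let $V_\pm$ be neighborhoods of the endpoints of the two outgoing trajectories. If $\psi_0$ is carried in the plus mode by a small enough neighborhood of $z$, then $\psi(t)=\psi_++\psi_-+O(\se)$, where $\psi_\nu$ is carried in mode $\nu$ by a compact subset of $V_\nu$.
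\end{lemma}

\begin{proof}
Let $\eta>0$. By Lemma~\ref{lem:adiab}, we can arrange that $\psi(t^\flat-\eta)$ is carried by $\overline B(z^\flat,2C_0\eta)$. By Lemma~\ref{lem:speed}, at a time $t^\flat+O(\eta)$ the solution is carried by $\overline B(z^\flat,C\eta)\cap\{s^\circ\ge\eta\}$, which is disjoint from $\Upsilon$. We split it into its two modes at that time. By \eqref{eq:mono}, Lemma~\ref{lem:traj} and Assumption~\ref{ass:passage}, if $\eta$ is small, the trajectories of mode $\nu$ issued from this set avoid $\Upsilon$ and end in $V_\nu$. We conclude with Lemma~\ref{lem:adiab}.
\end{proof}

\section{Crossing the transition layer}\label{sec:gap}

We place the origin of time at the crossing and use the notation of Section~\ref{sec:amp}.

\begin{proposition}\label{prop:local}
Let $\tau>0$ be small and fixed. Suppose that $\psi(-\tau)$ is carried in the plus mode by a compact subset of $B(z^\flat,2C_0\tau)\cap\{s^\circ<0\}$. Suppose also that a fixed compact subset of $B(z^\flat,2C_0\tau)\cap\{s^\circ>0\}$ carries $\psi(\tau)$ and contains the supports of $a_\pm$. Then
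\[
\la\op(a)\psi(\tau),\psi(\tau)\ra=\la\op(b^\inn(-\tau))\psi(-\tau),\psi(-\tau)\ra+O(\se).
\]
\end{proposition}

Choose $\theta\in C_c^\infty(\U)$ equal to $1$ near the supports of the amplitudes and near $\overline B(z^\flat,4C_0\tau)$. By Lemma~\ref{lem:speed}, this ball carries $\psi(t)$ for $|t|\le\tau$. Hence $\psi=\op(\theta)\psi+O(\se)$ and $[H,\op(\theta)]\psi=O(\eps^{3/2})$. By Duhamel's formula, cutting off $h_0$ and $w$ away from $\U$ changes the solution by $O(\se)$. We therefore assume in this section that $h_0$ and $w$ are bounded with all their derivatives. Then $\rho$ and
\[
g=\la s/\se\ra^{-1}
\]
are temperate weights, and $\se/\rho\le Cg$. All time integrals are over $[-\tau,\tau]$.

\subsection{Approximate solutions of the Heisenberg equation}

Put $A_j=A(\partial_{x_j}w)$ and $A_{jk}=A(\partial_{x_j}\partial_{x_k}w)$, and sum over repeated indices. For $q\in S(1)$, the composition formula gives
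\begin{equation}\label{eq:heis}
\op(\partial_tq)+\frac i\eps[H,\op(q)]=\op(\LL q)+O(\se),
\end{equation}
where $\LL q=\frac i\eps[A(w),q]+\LL_0q$ and
\[
\LL_0q=\partial_tq+\{h_0,q\}-\frac12[A_j,\partial_{\xi_j}q]_+-\frac{i\eps}8[A_{jk},\partial_{\xi_j}\partial_{\xi_k}q].
\]
Without its last term, $\LL$ is the quantum-classical Liouville operator of \cite{KC}. Our class of errors is $\EE=S(\se+\eps/\rho^2)$.

\begin{lemma}\label{lem:ansatz}
For $|t|\le\tau$, let $(b,P)$ be either $(b_\nu,P_\nu^\out)$ on $\U^\out$, or $(b^\inn,P_+^\inn)$ on $\U^\inn$. There is a symbol $c\in S(\se)$, supported in the support of $b$, such that $\LL(bP+c)\in\EE$.
\end{lemma}

\begin{proof}
Let $\nu$ be the mode of $P$, so that $\partial_tb+\{h_0,b\}=\nu\nabla\lambda\cdot\nabla_\xi b$. The amplitude satisfies \eqref{eq:bin}, with $m$ replaced by $\rho$ in the outgoing case. Together with \eqref{eq:rho}, this yields
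\begin{equation}\label{eq:bfacts}
\partial_\xi^\beta b\in S\big((\rho/\se)^{|\beta|}\big),\qquad \eps\rho^{-3}(w\wedge E)\,\partial_{\xi_j}b\in\EE .
\end{equation}
For the second property, note that $\eps\rho^{-3}(m+\rho^2)\rho/m=\eps/\rho^2+\eps/m$.

\smallskip
\noindent\textbf{Step one: the residual.}
By \eqref{eq:LZP}, each term of $\LL P$ contains an $E$-derivative of $P$. Thus
\begin{equation}\label{eq:LP}
\LL P\in S(\eps/\rho^2).
\end{equation}
Moreover,
\[
\LL(bP)=b\,\LL P+\partial_{\xi_j}b\,\Big(\nu\partial_{x_j}\lambda\,P-\frac12[A_j,P]_+\Big)-\frac{i\eps}8\big[A_{jk},\,\partial_{\xi_j}\partial_{\xi_k}b\,P+2\partial_{\xi_j}b\,\partial_{\xi_k}P\big].
\]
Let $\zeta$ be a smooth function of $w/\se$ which vanishes for $|w|\le\se$ and equals $1$ for $|w|\ge2\se$. On the support of $1-\zeta$, every term above lies in $S(1)$, which coincides with $\EE$ there. On the support of $\zeta$ we have $\lambda=|w|$, and \eqref{eq:Pexp} and \eqref{eq:bfacts} allow us to replace $P$ by $\Pi_\nu$ in the last two terms, modulo $\EE$. Denote by $v^\perp$ the component of a vector $v$ orthogonal to $w$. Since $[A(u),A(v)]_+=2u\cdot v$, we find $\LL(bP)-F_0-F_1\in\EE$, where
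\[
F_0=-\frac\zeta2\,\partial_{\xi_j}b\,A\big((\partial_{x_j}w)^\perp\big),\qquad F_1=-\frac{i\eps\zeta}8\,\partial_{\xi_j}\partial_{\xi_k}b\,[A_{jk},\Pi_\nu]\in S(\rho^2).
\]
We call a matrix off-diagonal if it anticommutes with $A(w)$. This is the case for $F_0$, for $F_1$, and for every commutator with $A(w)$. For off-diagonal $F$ supported in $\{|w|\ge\se\}$, put
\[
\mathcal CF=\frac{i\eps}{2|w|^2}A(w)F,\qquad\text{so that}\qquad \LL\,\mathcal CF=-F+\LL_0\,\mathcal CF .
\]

\noindent\textbf{Step two: the first corrector.}
We have
\[
\mathcal CF_0=\eps\,\partial_{\xi_j}b\,M_j\in S(\se),\qquad M_j=-\frac{i\zeta}{8|w|^2}[A(w),A_j]\in S(1/\rho),
\]
and
\begin{align*}
\LL_0\mathcal CF_0={}&\eps\big(\nu\nabla\lambda\cdot\nabla_\xi\partial_{\xi_j}b-\{\partial_{\xi_j}h_0,b\}\big)M_j+\eps\,\partial_{\xi_j}b\,\{h_0,M_j\}\\
&-\frac\eps2\,\partial_{\xi_j}\partial_{\xi_k}b\,[A_k,M_j]_+-\frac{i\eps^2}8\,\partial_{\xi_j}\partial_{\xi_k}\partial_{\xi_l}b\,[A_{kl},M_j].
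\end{align*}
The first term is off-diagonal and lies in $S(\rho+\se/\rho)$. The fourth lies in $S(\se)$. The third vanishes, because the identity $[A(v),[A(w),A(v)]]_+=0$ shows that $[A_k,M_j]_+$ is antisymmetric in $(j,k)$.

In the second term, $\{h_0,M_j\}$ is the sum of an off-diagonal element of $S(\rho^{-2})$ and of $-\frac{i\zeta}{8|w|^2}[A(E^\perp),A_j]$. The first part contributes an off-diagonal element of $S(\se/\rho)$. The second part is linear in $w\wedge E$ with coefficients in $S(\rho^{-3})$, so it contributes an element of $\EE$ by \eqref{eq:bfacts}.

\smallskip
\noindent\textbf{Step three: the second corrector.}
We have shown that $\LL(bP+\mathcal CF_0)-F_2\in\EE$, where $F_2\in S(\rho+\se/\rho)$ is off-diagonal and supported in $\{|w|\ge\se\}$. Then $\mathcal CF_2\in S(\eps+\eps^{3/2}/\rho^2)\subset S(\se)$. Since $\LL_0$ maps $S(\mu)$ into $S(\mu/\se)$, we get $\LL_0\mathcal CF_2\in\EE$. We take $c=\mathcal CF_0+\mathcal CF_2$.
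\end{proof}

\subsection{The time spent in the layer}

Let $G$ and $\gamma$ be real functions of $y=s/\se$, bounded with all their derivatives, such that $G'=\pm\gamma^2$. Put $e=\{h_0,s\}$, so that $e\ge c_0$ on $\U$. Since $G$ commutes with $A(w)$,
\[
\frac i\eps[H,G]=\pm\eps^{-1/2}\op(\gamma^2e)+O(\se)=\pm\eps^{-1/2}\gamma\,\op(e)\,\gamma+O(\se).
\]
The second equality holds because the first order terms cancel in the symmetric product. Let $f=\op(q)\psi$, with $q\in S(1)$ supported in ${\rm supp}\,\theta$. When acting on $\gamma f$, we may modify $e$ away from ${\rm supp}\,\theta$ so that $e\ge c_0$ everywhere, at a cost $O(\eps^\infty)$. G\aa rding's inequality then gives
\begin{equation}\label{eq:comm}
\pm\Big\la\frac i\eps[H,G]f,f\Big\ra\ge\frac{c_0}{2\se}\|\gamma f\|^2-C\se\,\|f\|^2-C\eps^2 .
\end{equation}

\begin{lemma}\label{lem:smoothing}
We have $\int\|g\psi\|^2dt\le C\se$. Consequently, $\int|\la\op(r)\psi,\psi\ra|\,dt\le C\se$ for $r\in S(\se+g^2)$, and in particular for $r\in\EE$.
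\end{lemma}

\begin{proof}
Take $G=\arctan y$, $\gamma=g$ and $f=\op(\theta)\psi$. Then $\la Gf,f\ra$ is bounded, and its derivative is $\la\frac i\eps[H,G]f,f\ra+O(1)$. Integrating \eqref{eq:comm} and using $\psi=f+O(\se)$ proves the first bound. For the second, write $r=r'+r''$ with $r'=\se\,r/(\se+g^2)\in S(\se)$ and $r''\in S(g^2)$. The operator $g^{-1}\op(r'')g^{-1}$ is bounded, so the first bound applies.
\end{proof}

\subsection{The unoccupied ingoing mode}

Let $\kappa$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Write $\kappa_j=\kappa(s/\se-j)$, and set
\[
p=\theta\,\kappa_5\,P_-^\inn,\qquad\varphi=\op(p)\psi,\qquad\gamma=\kappa_3\,g .
\]
The next estimate is smaller by a factor $\eps$ than that of Lemma~\ref{lem:smoothing}.

\begin{lemma}\label{lem:empty}
We have $\int\|\gamma\varphi\|^2dt\le C\eps^{3/2}$.
\end{lemma}

\begin{proof}
Let $G(y)=\int_y^\infty\gamma^2$ and $I(t)=\la G\varphi,\varphi\ra$. The function $G$ vanishes for $y\ge4$ and is bounded below by a positive constant for $y\le2$. Also $G\le\pi\kappa_3^2$, so that $gG\le\pi\gamma$. By \eqref{eq:Pexp} and the assumption on $\psi(-\tau)$, we have $I(-\tau)=O(\eps)$.

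By \eqref{eq:heis}, $\partial_t\varphi+\frac i\eps H\varphi=\op(\LL p)\psi+O(\se)$. We write
\[
\LL p=r_1+r_2+r_3,\qquad r_1=\theta\kappa_5\LL P_-^\inn,\qquad r_2=\theta\{h_0,\kappa_5\}P_-^\inn .
\]
By \eqref{eq:LP}, $r_1\in S(g^2)$, whence
\[
|\la G\op(r_1)\psi,\varphi\ra|=|\la g^{-1}\op(r_1)\psi,gG\varphi\ra|\le C\|g\psi\|\,\|\gamma\varphi\| .
\]
The symbols $G$ and $\se\,r_2$ have disjoint supports, and all their $\xi$-derivatives are in $S(1)$. Thus $G\op(r_2)=O(\eps^\infty)$. The remainder $r_3\in S(1)$ is supported in ${\rm supp}\,\nabla\theta$, so $\op(r_3)\psi=O(\se)$.

To control the term $\|\varphi\|^2$ in \eqref{eq:comm}, observe that $1-\kappa_1\in S(\la\min(y,0)\ra^{-1})$ and $p\in S(\la\max(y,0)\ra^{-1})$. The symbol of $(1-\kappa_1)\op(p)$ is therefore in $S(g)$, and
\[
\|\varphi\|^2\le2\|\kappa_1\varphi\|^2+2\|(1-\kappa_1)\varphi\|^2\le CI+C\|g\psi\|^2 .
\]
Combining these bounds with \eqref{eq:comm}, we obtain
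\begin{align*}
I'&\le-\frac{c_0}{2\se}\|\gamma\varphi\|^2+C\se\,\|\varphi\|^2+C\|g\psi\|\,\|\gamma\varphi\|+C\se\,I^{1/2}+C\eps^2\\
&\le-\frac{c_0}{4\se}\|\gamma\varphi\|^2+CI+C\se\,\|g\psi\|^2+C\eps .
\end{align*}
By Lemma~\ref{lem:smoothing}, the last two terms have integral $O(\eps)$. Gr\"onwall's lemma gives $I=O(\eps)$, and integrating the inequality gives the result.
\end{proof}

\subsection{Matching the two sides}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Lemma~\ref{lem:ansatz} provides symbols $q^\inn$ and $q^\out$ with $\LL q^\inn,\LL q^\out\in\EE$ and
\[
q^\inn-b^\inn P_+^\inn\in S(\se),\qquad q^\out-b_+P_+^\out-b_-P_-^\out\in S(\se).
\]
Let $q=\kappa_0q^\inn+(1-\kappa_0)q^\out\in S(1)$. Then
\[
\LL q=\kappa_0\LL q^\inn+(1-\kappa_0)\LL q^\out+\{h_0,\kappa_0\}(q^\inn-q^\out).
\]
By Lemma~\ref{lem:amp}(3), we have $\LL q-\eps^{-1/2}Y\in S(\se+g^2)$, where
\[
Y=\kappa'(s/\se)\,e\,\big(BP_+^\inn-b_+P_+^\out-b_-P_-^\out\big).
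\]
The definition of $B$ and \eqref{eq:LZ} give $P_+^\inn YP_+^\inn=0$. This is where the value of the hopping probability is used. Since $p=P_-^\inn$ on the support of $Y$, it follows that
\[
Y=pY+Y'p,\qquad Y'=P_+^\inn Y .
\]
The symbols $Y,Y'$ and all their $\xi$-derivatives lie in $S(g^2)$ and are supported in the layer. The $\xi$-derivatives of $p$ lie in $S(1)$. Hence $\op(Y'p)-\op(Y')\op(p)$ has its symbol in $S(\se\,g^2)$, and $\op(Y')(1-\kappa_3)=O(\eps^\infty)$. The term $pY$ is treated in the same way after taking adjoints. We arrive at
\[
|\la\op(Y)\psi,\psi\ra|\le C\|\gamma\varphi\|\,\|g\psi\|+C\se\,\|g\psi\|^2+C\eps^2 .
\]
By Lemmas~\ref{lem:smoothing} and \ref{lem:empty}, the time integral of this quantity is $O(\eps^{3/4}\eps^{1/4}+\eps)=O(\eps)$. With \eqref{eq:heis} and Lemma~\ref{lem:smoothing}, we deduce
\[
\la\op(q(\tau))\psi(\tau),\psi(\tau)\ra-\la\op(q(-\tau))\psi(-\tau),\psi(-\tau)\ra=O(\se).
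\]
Near the set which carries $\psi(\tau)$, we have $q(\tau)-a\in S(\se)$. Near the set which carries $\psi(-\tau)$, we have $q(-\tau)-b^\inn(-\tau)\Pi_+\in S(\se)$. The factor $\Pi_+$ can be dropped because $\psi(-\tau)$ is in the plus mode.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By extracting subsequences, it is enough to prove the upper bounds along a sequence $\eps\to0$ for which the time $t=t^\eps$ converges to some $t_\infty\in[0,T]$.

\subsection{Proof of Theorem~\ref{theo:main}}\label{sec:proofmain}

Consider the sesquilinear form
\[
\Delta(f,f')=\la\op(a)e^{-itH/\eps}f,e^{-itH/\eps}f'\ra-\la\op(\chi\widetilde\M_ta)f,f'\ra .
\]

\subsubsection{Data close to one point}
Let $z\in\mathcal O$. We claim that, on a small compact neighborhood $V$ of $z$, the function $\widetilde\M_ta$ is the sum of an element of $S(1)$ and a function that is uniformly $O(\eps^\infty)$. We also claim that, if $z\in K$, then $\Delta(f,f)=O(\se)$ for every $f$ carried by $V$ in the plus mode. Put $\psi(t)=e^{-itH/\eps}f$. There are three cases.

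(i) The limit trajectory of $z$ avoids $\Upsilon$ during $[0,t_\infty]$. Then $\widetilde\M_ta=a_+\circ\Phi_+^t$ on $V$, and Lemma~\ref{lem:adiab} applies.

(ii) It meets $\Upsilon$ at time $t^\flat=t_\infty$. By Lemmas~\ref{lem:adiab} and \ref{lem:speed}, $\psi(t)$ is carried by a ball around $z^\flat$ that is disjoint from the support of $a$. The particles issued from $V$ lie in such a ball too. So $\op(a)\psi(t)=O(\se)$, and $\widetilde\M_ta=0$ on $V$.

(iii) It meets $\Upsilon$ at time $t^\flat<t_\infty$. Choose a small $\tau<\min(t^\flat,t_\infty-t^\flat)$. Let $\theta_\nu$ be a cut-off with small support, equal to $1$ near the position of the outgoing limit trajectory of mode $\nu$ at time $t^\flat+\tau$. Set $a'_\nu=\theta_\nu\,a_\nu\circ\Phi_\nu^{t-t^\flat-\tau}$. We apply Lemma~\ref{lem:split} at time $t^\flat+\tau$, and then Lemma~\ref{lem:adiab} to each mode. Since $a$ and $a'$ are block diagonal, the cross terms between the modes are $O(\se)$. For small $V$ we get
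\[
\la\op(a)\psi(t),\psi(t)\ra=\la\op(a')\psi(t^\flat+\tau),\psi(t^\flat+\tau)\ra+O(\se).
\]
Proposition~\ref{prop:local} applies to $a'$ on $[t^\flat-\tau,t^\flat+\tau]$. Its symbol $b^\inn(-\tau)$ lies in $S(1)$, so Lemma~\ref{lem:adiab} transports it back to time $0$. Thus the left-hand side equals $\la\op(b)f,f\ra+O(\se)$, where $b\in S(1)$ coincides with $b^\inn(-\tau)\circ\Phi_+^{t^\flat-\tau}$ near $V$.

Near $V$, the function $b$ is exactly the expectation for the smoothed process with $J=0$, in which the jump near $z^\flat$ is attempted whatever the size of the gap. Restoring the condition $2|w|\le\eps^{3/8}$ changes the expectation by $O(\exp(-c\eps^{-1/4}))$. Restoring $J$ adds $F^\sharp$ to $b^\inn$, where
\[
F=\T\lambda\int_0^1J\cdot(\nabla_\xi b_-)(t,x,\xi+\vartheta\lambda J)\,d\vartheta .
\]
If $w\cdot E=0$ at $(x,\xi)$, then $|w\cdot E|\le2\delta|w|$ at the shifted points, which therefore lie in $\mathcal N$. So $F/\se$ is tame on $\{w\cdot E=0\}$, which is all that the proof of \eqref{eq:bin} uses. Hence $F^\sharp\in S(\se)$. Both claims follow, since uniformly $O(\eps^\infty)$ terms are negligible by (A5).

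\subsubsection{General data}
The first claim and a partition of unity show that $\op(\chi\widetilde\M_ta)$ has a symbol in $S(1)$, up to $O(\eps^\infty)$ in operator norm. We now show that every $(z,z')\in K\times K$ has a neighborhood $V\times V'$ such that $\Delta(f,f')=O(\se)$ whenever $f$ and $f'$ are carried in the plus mode by $V$ and $V'$.

For $z=z'$, this follows from the second claim and the polarization identity. Let $z\ne z'$. The second term of $\Delta$ is $O(\se)$ by (A3). The first term is $O(\se)$ if one of the two points is in case (ii). Otherwise, no endpoint issued from $z$ coincides with an endpoint of the same mode issued from $z'$. Indeed, by backward uniqueness and Assumption~\ref{ass:passage}, an endpoint and its mode determine the passage through $\Upsilon$, if there is one, and then the initial point. Lemmas~\ref{lem:adiab} and \ref{lem:split} therefore split the first term into pairings between families which are in different modes or are carried by disjoint sets. Each pairing is $O(\se)$.

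Finally, choose a finite partition of unity $(\theta_j)$ near $K$, so fine that each ${\rm supp}\,\theta_j\times{\rm supp}\,\theta_k$ lies in one of the sets $V\times V'$. Since $\psi_0=\sum_j\op(\theta_j)\psi_0+O(\se)$, we obtain $\Delta(\psi_0,\psi_0)=O(\se)$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

We compare $\M_ta$ with the function $\widetilde\M_ta$ associated with $J=0$. By Theorem~\ref{theo:main}, it suffices to show that they differ uniformly by $O(\se)$ near each point of $\mathcal O$. They coincide in cases (i) and (ii). In case (iii) we may ignore the condition $2|w|\le\eps^{3/8}$, as above.

The exact and smoothed ingoing trajectories agree as long as $|w|\ge\se$. If this holds up to the minimum of the gap, they have the same jump point. Otherwise, both reach $\{w\cdot E=0\}$ within a time $O(\se)$ after entering $\{|w|<\se\}$. During this time their momenta differ by $O(\se)$, while their positions and their values of $w\cdot E$ differ by $O(\eps)$. By \eqref{eq:mono}, the jump times and positions differ by $O(\eps)$. Hence the jump probabilities differ by $O(\se)$.

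Let $t_1$ be the later jump time, and let $m$ be the value of $\rho$ at the smoothed jump point. For each outgoing mode, let $(\Delta x,\Delta\xi)$ be the difference of the two trajectories. At time $t_1$ we have $|\Delta x|\le C\eps$ and $|\Delta\xi|\le C\eta$, where $\eta=\se$ for the plus mode and $\eta=m$ for the minus mode. Since $|\nabla\lambda(x)-\nabla\lambda(x')|\le C|x-x'|/\rho(x)$, we deduce from \eqref{eq:rho} that, in $\U$ and for $t\ge t_1$,
\[
|\Delta\dot\xi|\le C\Big(|\Delta\xi|+\frac{|\Delta x|}{\se+t-t_1}+{\bf 1}_{\{|w|\le\se\}}\Big).
\]
The indicator is evaluated on the exact trajectory, and its integral is $O(\se)$ by \eqref{eq:mono}. Moreover, $|\Delta x|\le C(\eps+(t-t_1)\sup_{[t_1,t]}|\Delta\xi|)$. Gr\"onwall's lemma gives $|\Delta x|+|\Delta\xi|\le C\eta$. This bound persists outside $\U$, where the two flows are smooth and equal. The minus branch has weight $\T(z^*)$, and $m\,\T(z^*)\le C\se$. The result follows. \qed

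\subsection{Proof of Theorem~\ref{theo:sharp}}

\subsubsection{The energy lost in a jump}
In case (1), let $z\in\mathcal O$ be the given initial point and take $t=T$. Near $z^\flat$, the set $\{w\cdot E=0\}$ is a hypersurface. The rank condition implies that $dw$ does not vanish on its tangent space. So it contains points $z_\eps^*\to z^\flat$ with $|w|=2\se$. By Lemma~\ref{lem:traj}, $z_\eps=\Phi_+^{-t^\flat}(z^*_\eps)$ tends to $z$.

Let $\psi_0$ be the standard Gaussian wave packet centered at $z_\eps$, multiplied by a unit vector in the range of $\Pi_+(z_\eps)$. Then $W=(\pi\eps)^{-d}e^{-|\cdot-z_\eps|^2/\eps}$. Take $a_\nu=\theta h_\nu$, where $\theta\in C_c^\infty(\R^{2d}\setminus\Upsilon)$ equals $1$ near the two endpoints issued from $z$. Set $e_\eps=h_+(z_\eps)$.

We have $\|(H-e_\eps)\psi(t)\|=\|(H-e_\eps)\psi_0\|=O(\se)$. By Lemma~\ref{lem:split}, $\psi(t)$ is carried by the two endpoints. Hence $\op(1-\theta)\psi(t)=O(\se)$ and $\la\op(1-\theta)\psi(t),\psi(t)\ra=O(\eps)$. Since $\op(a)=\op(\theta)H+O(\eps)$, it follows that
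\[
\la\op(a)\psi(t),\psi(t)\ra=\la H\psi_0,\psi_0\ra+O(\eps)=e_\eps+O(\eps).
\]
On the other hand, a particle loses the energy $2|w(z^*)|$ when it jumps. Therefore
\[
\int\chi\,(\M_ta)\,W=e_\eps-2\int\T(z^*)\,|w(z^*)|\,W+O(\eps),
\]
where the last integral is over a small fixed neighborhood of $z$. The same formula holds for $\widetilde\M_ta$, with $\lambda$ in place of $|w|$. By Lemma~\ref{lem:flow}(2), for the smoothed flow, $w(z^*)$ is a uniformly Lipschitz function of the initial point. On a ball of radius $c\se$ around $z_\eps$ we thus have $\se\le|w(z^*)|\le3\se$, and the exact and smoothed trajectories coincide. The last integral is therefore at least $c'\se$, with $c'>0$.

\subsubsection{The Stokes phase}
In case (2), a unitary change of basis gives $A(x)=\left(\begin{smallmatrix}x_1&x_2\\x_2&-x_1\end{smallmatrix}\right)$. Let $Y(x)=(\cos\frac\vartheta2,\sin\frac\vartheta2)$, where $\vartheta\in(0,\pi)$ is the polar angle of $x$. This eigenvector extends smoothly near $(\pm1,0)$. Take
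\[
\psi_0=u_0Y,\qquad u_0=\eps^{-1/2}\phi_1\Big(\frac{x_1+1}{\se}\Big)\phi_2\Big(\frac{x_2}{\se}\Big),
\]
with real normalized $\phi_1\in C_c^\infty(\R)$ and $\phi_2\in C_c^\infty((1,\infty))$. Let $t=2$, $a_-=0$ and $a_+=\theta\xi_2$, where $\theta=1$ near the endpoint $((1,0),0)$ of the plus trajectory. As $a_-=0$, the prediction does not depend on $J$. It is also the same for the two processes, since $x_2>\se$ on the support of $W$.

Along each line $x_2=\se\,y$, equation \eqref{system} is exactly the Landau--Zener system. Its amplitude for staying on the plus mode, with the dynamical phase removed, is $\sqrt{1-e^{-\pi y^2}}\,e^{i\sigma(y)}$. Up to a sign and an additive constant, $\sigma$ is the Stokes phase
\[
\tfrac{y^2}2\big(\ln\tfrac{y^2}2-1\big)+\arg\Gamma\big(1-\tfrac{iy^2}2\big)
\]
(see \cite{SAN}). This function is analytic and nonconstant on $(0,\infty)$, so we can choose the support of $\phi_2$ in an interval where $\sigma'\ne0$.

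Put $\Lambda(x)=\int_0^2|(x_1-t,x_2)|\,dt$. In the eigenbasis, one integration by parts shows that the coupling in $\{|x_1|\ge\frac12\}$ changes the amplitudes by $O(\eps)$. Hence the component of $\psi(2)$ along $Y$ is
\[
u=\sqrt{1-e^{-\pi y^2}}\;e^{i\sigma(y)-i\Lambda(x)/\eps}\,u_0(x_1-2,x_2),\qquad y=x_2/\se,
\]
up to $O(\eps)$ in $L^2$. On the support of $u$ we have $\partial^\alpha\Lambda=O(\eps^{1-|\alpha|/2}|\ln\eps|)$ for $|\alpha|\ge1$. Thus $u$ is microlocalized at $((1,0),0)$ up to $O(\eps^\infty)$, and the quantum expectation is
\[
\la-i\eps\partial_{x_2}u,u\ra+O(\eps)=\int\big(\se\,\sigma'(y)-\partial_{x_2}\Lambda\big)|u|^2dx+O(\eps).
\]
Near the initial point, $\M_2a=(1-e^{-\pi y^2})\big(\xi_2-\partial_{x_2}\Lambda(x_1+2,x_2)\big)+O(\eps^\infty)$. Since $\psi_0$ is real, $\int\xi_2W\,d\xi=0$. The prediction is therefore $-\int\partial_{x_2}\Lambda\,|u|^2dx+O(\eps^\infty)$, and the error equals
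\[
\se\int(1-e^{-\pi y^2})\,\sigma'(y)\,\phi_2(y)^2\,dy+O(\eps).
\]
The integral is nonzero by the choice of $\phi_2$. \qed

\appendix
\section{Symbolic calculus at scale $\se$}\label{app}

A weight is temperate if $\mu(z')\le C\mu(z)\la(z-z')/\se\ra^{C}$. After the scaling $z\mapsto z/\se$, the classes $S(\mu)$ become the usual classes attached to order functions. We use the following facts, for which we refer to \cite[Chapter 4]{Zw} and \cite[Chapter XVIII]{Ho}.

\begin{itemize}
\item[(A1)] Symbols in $S(1)$ define uniformly bounded operators on $L^2$.
\item[(A2)] If $a\in S(\mu_1)$ and $b\in S(\mu_2)$, with temperate weights, then $\op(a)\op(b)$ has a symbol in $S(\mu_1\mu_2)$. This symbol equals
\[
\sum_{|\alpha|+|\beta|<k}\Big(\frac\eps{2i}\Big)^{|\alpha|+|\beta|}\frac{(-1)^{|\beta|}}{\alpha!\,\beta!}\,(\partial_\xi^\alpha\partial_x^\beta a)(\partial_x^\alpha\partial_\xi^\beta b)+\eps^kr_k .
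\]
By Taylor's formula with integral remainder, $r_k\in S(\mu)$ if, for all $|\alpha|+|\beta|=k$, the two factors belong to temperate classes whose weights have product at most $\mu$. If one of the symbols is scalar, the terms of even order cancel in the commutator.
\item[(A3)] Let $a,b\in S(1)$ have disjoint supports. By (A2), $\op(a)\op(b)=O(\eps^\infty)$ if one of them has uniformly bounded derivatives, or if all the $\xi$-derivatives of both lie in $S(1)$.
\item[(A4)] If $a\ge0$ is a Hermitian symbol, uniformly bounded with all its derivatives, then $\op(a)\ge-C\eps$. This is the sharp G\aa rding inequality.
\item[(A5)] For any $a\in L^2$, the Hilbert--Schmidt bound gives $\|\op(a)\|\le C\eps^{-d/2}\|a\|_{L^2}$.
\end{itemize}

\end{document}
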